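\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\ACH}{\mathcal{ACH}^{k,\alpha}_n}
\newcommand{\ACE}{\mathcal{ACE}^{k,\alpha}_n}
\newcommand{\tr}{\mathrm{tr}_\infty}
\newcommand{\Div}{\operatorname{div}}
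\newcommand{\wto}{\rightharpoonup}

\title[The structure theorem for self-expanders]{A short proof of the structure theorem for asymptotically conical self-expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Bernstein and Wang that asymptotically conical self-expanders form a smooth Banach manifold on which the trace at infinity is Fredholm of index $0$. The regularity hypotheses are unchanged. The required unique continuation at infinity comes from a single identity of Rellich type, and the charts come directly from the inverse function theorem.
\end{abstract}
\maketitle

\section{Introduction}
A properly embedded hypersurface $\Sigma\subset\R^{n+1}$ is called a \emph{self-expander} when its mean curvature vector and the normal part of its position vector are related by
\begin{equation}\label{ExpanderEqn}
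\mathbf{H}_\Sigma=\tfrac12\x^\perp .
\end{equation}
This says that $\{\sqrt t\,\Sigma\}_{t>0}$ moves by mean curvature. If $\Sigma$ is asymptotic to a cone, the flow starts from that cone, and one would like to know how $\Sigma$ depends on it.

Fix integers $n,k\geq2$ and $\alpha\in(0,1)$. Let $\Gamma$ belong to the class $\ACH$ of $C^{k,\alpha}_*$-asymptotically conical hypersurfaces, and let $\cL(\Gamma)$ be the link of its cone. An element $\f$ of the space $\ACH(\Gamma)$ of asymptotically conical embeddings of $\Gamma$ has a trace at infinity $\tr[\f]\colon\cL(\Gamma)\to\R^{n+1}$, which describes the cone of $\f(\Gamma)$. Write $[\f]$ for the class of $\f$ modulo diffeomorphisms of $\Gamma$ that fix infinity. These notions are recalled in Sections \ref{NotationSec} and \ref{EmbeddingSec}. We reprove the following result, \cite[Theorem 1.1]{BW}.

\begin{thm}[Bernstein--Wang]\label{MainThm}
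Let $\Gamma\in\ACH$, and give
$$
\ACE(\Gamma)=\left\{[\f]\colon \f\in\ACH(\Gamma),\ \f(\Gamma)\mbox{ is a self-expander}\right\}
$$
the quotient topology. Then:
\begin{enumerate}
\item $\ACE(\Gamma)$ is a smooth Banach manifold with model space $C^{k,\alpha}(\cL(\Gamma);\R^{n+1})$, and countably many coordinate domains $\cO_i$ cover it.
\item The map $\Pi\colon\ACE(\Gamma)\to C^{k,\alpha}(\cL(\Gamma);\R^{n+1})$, $\Pi([\f])=\tr[\f]$, is smooth and Fredholm of index $0$.
\item For each $i$ there are $[\f_i]\in\cO_i$ and a splitting $\cZ_i\oplus\cK_i$ of the model space, with $\cK_i=\ker D\Pi([\f_i])$, such that $\Pi|_{\cO_i}$ is represented in coordinates by a map $(z,\xi)\mapsto(z,\psi_i(z,\xi))$ of a neighborhood of $0\in\cZ_i\oplus\cK_i$ into itself.
\item For every $[\f]$, the kernel of $D\Pi([\f])$ is isomorphic to the space of normal Jacobi fields on $\f(\Gamma)$ that fix the asymptotic cone.
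\end{enumerate}
\end{thm}

The model space is not separable, and the countable cover is what allows one to apply the Sard--Smale theorem \cite{Smale} to $\Pi$.

The prototype of Theorem \ref{MainThm} is White's theorem \cite{White} on compact stationary surfaces with boundary. Deformation theories for expanding Ricci solitons were developed by Deruelle \cite{DeruelleCones} and Bamler--Chen \cite{BamlerChen}. The only earlier proof of Theorem \ref{MainThm} known to us is the original one. Like that proof, ours has three parts, and each part is shortened.

The main change concerns the fact that a Jacobi function fixing the cone is determined by the coefficient of $r^{-n-1}e^{-r^2/4}$ in its expansion at infinity. In \cite{BW} this is imported from a separate paper of Bernstein \cite{Bernstein}, which obtains it, with finer asymptotics, from a frequency function analysis. A related theorem for Ricci expanders is proved with Carleman estimates in \cite{DeruelleUC}. We instead compute the divergence of one vector field, which depends on a parameter $\lambda$. Taking $\lambda=0$ shows that the coefficient exists, and letting $\lambda\to\infty$ shows that it determines the function. The use of a monotone flux with a large parameter goes back to Kato's work on the Helmholtz equation \cite{Kato}, and an identity of Rellich type is also an ingredient of \cite{Bernstein}. The point here is the choice of weight, which is bounded and converts the drift into a prescribed potential.

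Next, the linear theory is reduced to one a priori estimate and a truncation. We do not need to solve a parabolic Cauchy problem or an asymptotic Dirichlet problem, or to induct on $k$. Finally, there is no finite dimensional reduction and no description of a cokernel. We adjoin the intended coordinates to the equation and invert the resulting map.

Several ideas are borrowed. From \cite{White} and \cite{BW} we take graphs along a transverse vector field, integrals over the hypersurface as coordinates, and the use of a smaller H\"older exponent to get countability. From \cite{BW} we also take the passage to the flow $\sqrt t\,\Sigma$ in the Schauder estimate, the form of the nonlinear operator, and the pairing of traces by Green's formula. The barrier argument in Lemma \ref{DecayLem} is essentially that of Deruelle--Schulze \cite[Theorem 2.1]{DS}. Parabolic estimates for data that are H\"older continuous only in space go back to Brandt \cite{Brandt}. We prove everything we use from these papers. Apart from basic functional analysis and classical local elliptic theory \cite[Chapters 3 and 6]{GT}, we quote only Aronszajn's theorem \cite{Aronszajn}: on a connected manifold, a solution of a linear second order elliptic equation with smooth real coefficients that vanishes on a nonempty open set vanishes identically.

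Sections \ref{NotationSec} and \ref{EmbeddingSec} contain definitions and elementary facts about embeddings. The linear theory is in Section \ref{FredholmSec}, and the unique continuation result is in Section \ref{JacobiSec}. In Section \ref{StructureSec} we construct the charts and deduce Theorem \ref{MainThm}.

\section{Notation}\label{NotationSec}

\subsection{Basic notions}
Set $r=|\x|$ and $\rho=(r^2+2n)^{1/2}$. Fix a smooth function $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi(r/R)$. Integrals are taken with respect to the Hausdorff measure of the appropriate dimension.

A \emph{regular cone} $\cC$ is the cone, without its vertex, over a closed embedded $C^{k,\alpha}$ hypersurface $\cL\subset\mathbb{S}^n$, its \emph{link}. Let $\mathbf{w}$ be a $C^{k,\alpha}$ unit vector field along $\cC$ that is nowhere tangent and homogeneous of degree $0$. The formula $\pi(p+s\mathbf{w}(p))=p$ defines a $C^{k,\alpha}$ \emph{projection} of a conical neighborhood of $\cC$ onto $\cC$, homogeneous of degree $1$. The \emph{blow-downs} of a map $u$ defined near infinity in $\cC$ are the maps $\tau^{-1}u(\tau\,\cdot)$, $\tau\to\infty$.

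A properly embedded $C^{k,\alpha}$ hypersurface $\Sigma$ belongs to $\ACH$ if, for some such $\cC$ and $\pi$, the complement of a compact set in $\Sigma$ is mapped diffeomorphically by $\pi$ onto $\cC\cap\{r>R\}$, and the blow-downs of the inverse map $\theta$ are bounded in $C^{k,\alpha}_{loc}$ and converge in $C^k_{loc}$ to the inclusion of $\cC$. We write $\cC=\cC(\Sigma)$ and $\cL=\cL(\Sigma)$.

\subsection{Function spaces}
Let $\Sigma\in\ACH$. There is a $\delta>0$ such that, for every $p\in\Sigma$, the part of $\rho(p)^{-1}(\Sigma-p)$ in the cylinder of radius and height $\delta$ over $T_p\Sigma$ is a graph whose $C^{k,\alpha}$ norm is bounded independently of $p$. We call these graphs the \emph{rescaled charts}. For $l\leq k$, $0\leq\beta\leq\alpha$ and $d\in\R$, the space $C^{l,\beta}_d(\Sigma)$ is defined by the norm
$$
\|u\|^{(d)}_{l,\beta}=\sup_{p\in\Sigma}\rho(p)^{-d}\|u\|_{C^{l,\beta}(\text{rescaled chart at }p)},
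$$
which is equivalent to the norm used in \cite{BW}. We omit $\beta$ when it is $0$, and regard tensors as vector valued maps. The product rule, the chain rule and the interpolation inequalities carry over from a Euclidean ball. In particular, weights add under multiplication, $\nabla=\nabla_\Sigma$ lowers $l$ and $d$ by one, and $C^{l,\beta}_0$ is a Banach algebra.

\subsection{Traces at infinity}
The closure of $\Sigma$ in the radial compactification of $\R^{n+1}$ is a compact metrizable space $\bar\Sigma=\Sigma\cup\cL$. We say that $u\in C^0_1(\Sigma)$ \emph{has a trace} if $u/\rho$ extends continuously to $\bar\Sigma$, and we denote the boundary values by $\tr[u]$. Equivalently, the blow-downs of $u\circ\theta$ converge locally uniformly to the degree one homogeneous extension $\cC[u]$ of $\tr[u]$. If $u\in C^{k,\alpha}_1$, then by the Arzel\`a--Ascoli theorem they converge in $C^k_{loc}$, and $\|\tr[u]\|_{k,\alpha}\leq C\|u\|^{(1)}_{k,\alpha}$. The maps in $C^{k,\alpha}_1(\Sigma;\R^{n+1})$ that have a trace form a closed subspace $\mathcal{X}(\Sigma)$. It is denoted by $C^{k,\alpha}_1\cap C^k_{1,\mathrm{H}}$ in \cite{BW}.

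We write $u_j\wto u$ if the $u_j$ are bounded in $C^{k,\alpha}_1$ and converge to $u$ in $C^0_1$. By interpolation, they then converge in $C^{k,\beta}_1$ for every $\beta<\alpha$.

\section{Asymptotically conical embeddings}\label{EmbeddingSec}
For $\Gamma\in\ACH$, let $\ACH(\Gamma)$ be the set of $\f\in\mathcal{X}(\Gamma)$ for which both $\f$ and $\cC[\f]$ are embeddings. A diffeomorphism $\phi$ of $\Gamma$ \emph{fixes infinity} if $\phi\in\ACH(\Gamma)$ and $\tr[\phi]=\x|_{\cL(\Gamma)}$. We write $\f\sim\g$ if $\g=\f\circ\phi$ for such a $\phi$, and call $\f$ \emph{stationary} if $\f(\Gamma)$ is a self-expander.

\begin{lem}\label{EmbeddingLem}
A map $\f\in\mathcal{X}(\Gamma)$ belongs to $\ACH(\Gamma)$ if and only if, for some $c>0$,
\begin{equation}\label{BiLipEqn}
|\f(p)-\f(q)|\geq c|p-q|\quad\mbox{for all }p,q\in\Gamma .
\end{equation}
This condition is open in the $C^1_1$ norm. When it holds, $\Sigma=\f(\Gamma)\in\ACH$ and $\f^{-1}\in\ACH(\Sigma)$. Moreover, $u\mapsto u\circ\f$ is an isomorphism from $C^{l,\beta}_d(\Sigma)$ to $C^{l,\beta}_d(\Gamma)$, and $\cC[u\circ\f]=\cC[u]\circ\cC[\f]$ whenever $u$ has a trace.
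\end{lem}

\begin{proof}
Inequality \eqref{BiLipEqn} passes to $\cC[\f]$ and makes both maps embeddings. Conversely, suppose that $|\f(p_j)-\f(q_j)|/|p_j-q_j|\to0$, where $|p_j|\geq|q_j|$, and pass to a subsequence. If $p_j$ is bounded, then $\f$ is not an injective immersion. If $|p_j|\to\infty$, rescaling by $|p_j|$ shows that $\cC[\f]$ is not an injective immersion or vanishes on a ray. In no case is $\f\in\ACH(\Gamma)$.

Openness holds because the Lipschitz constant of a map $u$, for the Euclidean distance, is at most $C\|u\|_1^{(1)}$. Indeed, two points either lie in one rescaled chart or satisfy $\rho(p)+\rho(q)\leq C|p-q|$.

The image $\cC'$ of $\cC[\f]$ is a regular cone. Let $\pi'$ be a projection onto it. The blow-downs of $\pi'\circ\f\circ\theta$ are bounded in $C^{k,\alpha}_{loc}$ and converge in $C^k_{loc}$ to the diffeomorphism $\cC[\f]\colon\cC(\Gamma)\to\cC'$. By the inverse function theorem on rescaled annuli, $\pi'\circ\f\circ\theta$ has an inverse $\sigma$ near infinity, whose blow-downs are bounded in $C^{k,\alpha}_{loc}$ and converge to $\cC[\f]^{-1}$. Then $\theta'=\f\circ\theta\circ\sigma$ inverts $\pi'|_\Sigma$ near infinity, and $\f^{-1}\circ\theta'=\theta\circ\sigma$. The remaining claims follow from these formulas and the chain rule.
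\end{proof}

Applying the lemma to $\phi=\f^{-1}\circ\g$, we see that $\f\sim\g$ exactly when $\f$ and $\g$ have the same image and the same trace. We next write nearby embeddings as graphs over one another.

\begin{lem}\label{GraphLem}
Let $\h\in\ACH(\Sigma)$, and let $\vv\in C^{k,\alpha}_0(\Sigma;\R^{n+1})$ be uniformly transverse to $\h$, meaning that the distance from $\vv(p)$ to $D\h(T_p\Sigma)$ has a positive lower bound. Suppose that $\g_j,\h_j\in\mathcal{X}(\Sigma)$ satisfy $\g_j\wto\h$, $\h_j\wto\h$ and $\tr[\g_j]=\tr[\h_j]$. Then, for large $j$, $\g_j\sim\h_j+u_j\vv$, where $u_j\in C^{k,\alpha}_1(\Sigma)$, $\tr[u_j]=0$ and $u_j\wto0$.
\end{lem}

\begin{proof}
Consider $T_j(p,s)=\h_j(p)+s\vv(p)$ on $\{|s|<\epsilon\rho(p)\}\subset\Sigma\times\R$. For small $\epsilon$ and large $j$ these maps are uniformly bi-Lipschitz. For pairs of points with $|p-q|<\delta'\rho(p)$, where $\delta'$ is small, this follows from transversality. For the other pairs it follows from \eqref{BiLipEqn} once $\epsilon\ll\delta'$. By the inverse function theorem in the rescaled charts, $T_j^{-1}$ is defined on a ball of radius $c\rho(p)$ about each $\h_j(p)$ and satisfies uniform rescaled $C^{k,\alpha}$ bounds there. So $(\phi_j,s_j)=T_j^{-1}\circ\g_j$ is defined for large $j$, is bounded in $C^{k,\alpha}_1$, and satisfies
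$$
|\phi_j(p)-p|+|s_j(p)|\leq C|\g_j(p)-\h_j(p)|.
$$
Hence $\phi_j-\x$ and $s_j$ have trace zero, and both $\wto0$. In particular $\phi_j\in\ACH(\Sigma)$ for large $j$. It maps onto $\Sigma$, because in each rescaled chart it is $C^1$-close to the identity and so covers the center. Thus $\phi_j$ is a diffeomorphism that fixes infinity, with $\phi_j^{-1}$ bounded in $C^{k,\alpha}_1$. Take $u_j=s_j\circ\phi_j^{-1}$.
\end{proof}

\section{Fredholm property of the Jacobi operator}\label{FredholmSec}
From now until Section \ref{GlobalSubsec}, $\Sigma\in\ACH$ is a fixed self-expander. It is smooth by elliptic regularity. Let $g$ be its metric, $\n$ a unit normal and $A$ its second fundamental form. Both $A$ and $\x^\perp=2\mathbf{H}_\Sigma$ lie in $C^{k-2,\alpha}_{-1}$. Therefore the vector field $X=\x^\top=r\nabla r$ satisfies
\begin{equation}\label{XEqn}
\nabla X=g+O(r^{-2}),\qquad |X|^2=r^2+O(r^{-2}).
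\end{equation}
We write $Xu=X\cdot\nabla u$ and set
$$
\sL=\Delta+\tfrac12X-\tfrac12,\qquad L=\sL+|A|^2 .
$$
The \emph{Jacobi operator} $L$ is symmetric for the weight $e^{r^2/4}$, and solutions of $Lu=0$ are \emph{Jacobi functions}. The normal Jacobi fields that fix the asymptotic cone are the fields $\kappa\n$ with $\kappa$ in
$$
\cK=\{\kappa\in C^2_{loc}(\Sigma)\colon L\kappa=0,\ \kappa=o(r)\}.
$$

Equation \eqref{ExpanderEqn} says that $\sL\x=0$. We use this in two ways. First, where $\Sigma$ is a graph over a linear subspace with linear coordinates $y^i$, we have $\sL y^i=0$, so that
\begin{equation}\label{CoordEqn}
\sL=g^{ij}\partial_i\partial_j+\tfrac12y^i\partial_i-\tfrac12 .
\end{equation}
Second, for a function $f$ of one variable,
$$
(\sL+\tfrac12)f(r^2)=\rho^2f'(r^2)+4|X|^2f''(r^2).
$$
As $\rho^2\geq4$ and $|X|\leq\rho$, this gives
\begin{equation}\label{BarrierEqn}
\sL\rho\leq0,\qquad \sL\rho^{-1}=-\rho^{-1}+3|X|^2\rho^{-5}\leq-\tfrac14\rho^{-1}.
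\end{equation}
For $\gamma=r^{-n-1}e^{-r^2/4}$ it gives $\sL\gamma=O(r^{-2})\gamma$. So, if $\mathscr{P}$ denotes either $\sL$ or $L$, then for large $r$
\begin{equation}\label{ConjugateEqn}
\gamma^{-1}\mathscr{P}(\gamma u)=\Delta u-bXu+O(r^{-2})u,\qquad b=\tfrac12+(2n+2)r^{-2}.
\end{equation}

\begin{lem}\label{DecayLem}
Suppose that $u=o(r)$ and that $\mathscr{P}u=0$ outside a compact set. Then $|u|\leq C\gamma$ and $|\nabla u|\leq Cr\gamma$ for large $r$, and $u$ is of class $C^{k,\alpha}_1$ near infinity.
\end{lem}

\begin{proof}
For large $r$ the zeroth order coefficient of $\mathscr{P}$ is negative, and \eqref{BarrierEqn} and \eqref{ConjugateEqn} give
$$
\mathscr{P}(\rho+1)\leq-\tfrac12+O(r^{-1})<0,\qquad
\mathscr{P}\big((1-r^{-1})\gamma\big)=\big(-\tfrac1{2r}+O(r^{-2})\big)\gamma<0 .
$$
By the maximum principle, $|u|\leq C(1-r^{-1})\gamma+\epsilon(\rho+1)$ outside a fixed ball, with $C$ independent of $\epsilon>0$. Let $\epsilon\to0$. On a ball of radius $1/r$ the function $\gamma$ varies by a bounded factor. When this ball is dilated to unit size, \eqref{CoordEqn} shows that $r^{-2}\mathscr{P}$ has coefficients bounded in $C^{k-2,\alpha}$. The interior Schauder estimates now bound $\nabla^iu$ by $Cr^i\gamma$ for $i\leq k$, and the local H\"older seminorm of $\nabla^ku$ by $Cr^{k+\alpha}\gamma$.
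\end{proof}

For $0<\beta\leq\alpha$ define the Banach spaces
$$
\cY^\beta=C^{k-2,\beta}_{-1}(\Sigma),\qquad
\cD^\beta=\{u\in C^{k,\beta}_1(\Sigma)\colon\tr[u]=0,\ \sL u\in\cY^\beta\},
$$
the latter with the norm $\|u\|^{(1)}_{k,\beta}+\|\sL u\|_{\cY^\beta}$.

\begin{thm}\label{LinearThm}
The map $\sL\colon\cD^\beta\to\cY^\beta$ is an isomorphism, and the inclusion $\cD^\beta\subset C^{k-1,\alpha}_1(\Sigma)$ is compact. Consequently $L\colon\cD^\beta\to\cY^\beta$ is Fredholm of index $0$, and its kernel $\cK$ is finite dimensional.
\end{thm}

\begin{proof}
Let $u\in\cD^\beta$ and $f=\sL u$. By \eqref{BarrierEqn} we may compare $\pm u$ with $4\|f\|^{(-1)}_0\rho^{-1}+\epsilon\rho$. Letting $\epsilon\to0$ gives
\begin{equation}\label{C0Eqn}
|u|\leq4\|f\|^{(-1)}_0\rho^{-1}.
\end{equation}
By the Arzel\`a--Ascoli theorem, a bounded sequence in $\cD^\beta$ therefore has a subsequence that converges in $C^0_1$, and by interpolation in $C^k_1\subset C^{k-1,\alpha}_1$. This is the compactness claim. We next prove that
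\begin{equation}\label{SchauderEqn}
\|u\|^{(1)}_{k,\beta}\leq C\|f\|_{\cY^\beta}.
\end{equation}

Fix $q\in\cL$ and $\epsilon>0$. There are a ball $D$ about $q$ in the linear subspace $T_q\cC$ and a $t_0>0$ with the following property. For $0<t\leq t_0$, the part of $\sqrt t\,\Sigma$ near $q$ is a graph over $D$, bounded in $C^{k,\alpha}$ independently of $t$, whose inverse metric $a^{ij}$ satisfies $|a^{ij}-\delta^{ij}|\leq\epsilon$. Regard $u$ and $f$ as functions of the coordinate $y\in T_q\cC$, and put
$$
U(y,t)=\sqrt t\,u(y/\sqrt t),\qquad \tilde f(y,t)=f(y/\sqrt t)/\sqrt t .
$$
By \eqref{CoordEqn}, $\partial_tU-a^{ij}\partial_i\partial_jU=-\tilde f$. The weights are such that $\sup_t\|U\|_{C^{k,\beta}(D)}$ and $\sup_t\|\tilde f\|_{C^{k-2,\beta}(D)}$ are equivalent to the norms of $u$ in $C^{k,\beta}_1$ and of $f$ in $\cY^\beta$ on the corresponding sector of $\Sigma$. Also $U\to0$ uniformly as $t\to0$.

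Let $\zeta\in C^\infty_c(D)$ equal $1$ near $q$. Then $W=\zeta U$ satisfies, on $\R^n\times(0,t_0]$,
$$
(\partial_t-\Delta_{\R^n})W=G:=(a^{ij}-\delta^{ij})\partial_i\partial_jW-\zeta\tilde f-a^{ij}(2\partial_i\zeta\,\partial_jU+U\partial_i\partial_j\zeta),
$$
and so $W(t)=\int_0^te^{s\Delta}G(t-s)\,ds$. Let $M=\sup_t[\partial^{k-2}G]_\beta$, where $\partial$ and $[\cdot]_\beta$ refer to $y$ only. Derivatives of the heat kernel have mean zero, so $|\partial^{k+i}e^{s\Delta}G|\leq CMs^{(\beta-2-i)/2}$ for $i=0,1$. Hence
$$
|\partial^kW(y,t)-\partial^kW(y',t)|\leq CM\int_0^\infty s^{\frac\beta2-1}\min\Big\{1,\frac{|y-y'|}{\sqrt s}\Big\}\,ds= C'M|y-y'|^\beta .
$$
Estimating $M$ by the product rule, we obtain
$$
\sup_t[\partial^kW]_\beta\leq C_0\epsilon\sup_t[\partial^kW]_\beta+C\big(\|f\|_{\cY^\beta}+\|u\|^{(1)}_k\big),
$$
where $C_0$ depends only on $n,k,\beta$. The left side is finite because $u\in\cD^\beta$, so the choice $\epsilon=1/(2C_0)$ absorbs the first term on the right. Finitely many of the sectors on which $\zeta=1$, together with the interior Schauder estimate on a compact set, give
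$$
\|u\|^{(1)}_{k,\beta}\leq C\big(\|f\|_{\cY^\beta}+\|u\|^{(1)}_k\big).
$$
Interpolation and \eqref{C0Eqn} now yield \eqref{SchauderEqn}.

To prove surjectivity, first let $f\in\cY^\beta$ have compact support. The solutions of $\sL u_R=f$ on $\Sigma\cap\{r<R\}$ with zero boundary values satisfy \eqref{C0Eqn}. A subsequence converges, as $R\to\infty$, to a solution $u=O(\rho^{-1})$ on $\Sigma$, and $u\in\cD^\beta$ by Lemma \ref{DecayLem}. For general $f$, the functions $\chi_jf$ are bounded in $\cY^\beta$. The corresponding solutions obey \eqref{C0Eqn} and \eqref{SchauderEqn} uniformly, so a subsequence converges in $C^k_{loc}$ to a solution in $\cD^\beta$.

Finally, multiplication by $|A|^2$ is bounded from $C^{k-1,\alpha}_1$ to $\cY^\beta$, and hence compact on $\cD^\beta$. Lemma \ref{DecayLem} shows that $\cK\subset\cD^\beta$.
\end{proof}

\section{Jacobi functions at infinity}\label{JacobiSec}
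Let $\kappa\in\cK$ and $\hat\kappa=\kappa/\gamma$. By Lemma \ref{DecayLem} and \eqref{ConjugateEqn}, for large $r$,
\begin{equation}\label{HatEqn}
\Delta\hat\kappa-bX\hat\kappa=O(r^{-2})\hat\kappa,\qquad|\hat\kappa|\leq C,\qquad|\nabla\hat\kappa|\leq Cr .
\end{equation}
Given $\lambda\geq0$, let $N=N(r)$ be the non-negative root of
$$
N^2+bN=\lambda r^{-5/2}.
$$
Since $b\geq\frac12$, we have $N\leq2\lambda r^{-5/2}$. We may thus define
$$
\omega(r)=-\int_r^\infty sN(s)\,ds,\qquad w=e^{\omega}\hat\kappa,\qquad V=\lambda r^{-5/2}|X|^2,
$$
and
$$
Z=r^{1-n}\big(2(Xw)\nabla w-|\nabla w|^2X+Vw^2X\big).
$$
For large $R$, the flux of $Z$ through $S_R=\Sigma\cap\{r=R\}$ in the direction $X/|X|$ is
\begin{equation}\label{FluxEqn}
\cF_\lambda(R)=R^{1-n}\int_{S_R}\Big(\frac{(Xw)^2}{|X|^2}+Vw^2-|\nabla_{S_R}w|^2\Big)|X| .
\end{equation}

\begin{lem}\label{RellichLem}
There are constants $R_0$ and $C$, independent of $\lambda$, such that on $\{r\geq R_0\}$
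$$
r^{n-1}\Div Z\geq\tfrac12(Xw)^2+\tfrac12|\nabla w|^2+\big(\tfrac14V-Cr^{-4}\big)w^2 .
$$
\end{lem}

\begin{proof}
No constant in this proof depends on $\lambda$. Differentiating the equation for $N$ gives
$$
(2N+b)\,rN'=-\tfrac52N(N+b)-rb'N .
$$
As $|rb'|\leq2b$, it follows that $|rN'|\leq5N$. Thus $\nabla\omega=NX$ and $\Delta\omega=O(N)$. Substituting $\hat\kappa=e^{-\omega}w$ in \eqref{HatEqn}, and using $(N^2+bN)|X|^2=V$, we get
$$
\Delta w+Vw=(b+2N)Xw+O(r^{-2}+N)w .
$$
Since $2b\geq1$ and $N\leq4r^{-2}V$ for large $r$, Young's inequality gives
\begin{equation}\label{DriftEqn}
\begin{split}
2(Xw)(\Delta w+Vw)&\geq(1+4N)(Xw)^2-C(r^{-2}+N)|w||Xw|\\
&\geq\tfrac34(Xw)^2-C(r^{-4}+r^{-2}V)w^2 .
\end{split}
\end{equation}
By \eqref{XEqn}, $\Div(r^{1-n}X)=r^{1-n}(1+O(r^{-2}))$ and $XV=(-\frac12+O(r^{-2}))V$. When we expand $\Div Z$, the two terms involving $\nabla^2w(X,\nabla w)$ cancel, leaving
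\begin{align*}
r^{n-1}\Div Z={}&2(Xw)(\Delta w+Vw)-2(n-1)r^{-2}(Xw)^2\\
&+\big(1+O(r^{-2})\big)|\nabla w|^2+\big(\tfrac12+O(r^{-2})\big)Vw^2 .
\end{align*}
Insert \eqref{DriftEqn} and take $R_0$ large.
\end{proof}

\begin{prop}\label{TraceProp}
There is an injective linear map $\cK\to L^2(\cL)$, $\kappa\mapsto\kappa_\infty$, such that
\begin{equation}\label{GreenEqn}
\int_\cL\kappa_\infty\,\tr[u]=0
\end{equation}
for every $\kappa\in\cK$ and every Jacobi function $u\in C^1_1(\Sigma)$ that has a trace.
\end{prop}

\begin{proof}
\emph{Step 1: existence of $\kappa_\infty$.} Take $\lambda=0$, so that $w=\hat\kappa$ and $V=0$. Let
$$
J(R)=\int_{\Sigma\cap\{R_0<r<R\}}r^{1-n}\big((X\hat\kappa)^2+|\nabla\hat\kappa|^2\big).
$$
Lemma \ref{RellichLem}, the boundedness of $\hat\kappa$, \eqref{FluxEqn} and the co-area formula give
$$
J(R)\leq2\cF_0(R)+C\leq CR^{-1}J'(R)+C .
$$
If $J$ ever exceeded $2C$, then from that point on $J'\geq RJ/(2C)$, and $J$ would grow faster than any power of $R$. This is excluded by \eqref{HatEqn}. So $J(\infty)<\infty$.

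Define $\hat\kappa_\tau(p)=\hat\kappa(\theta(\tau p))$ for $p\in\cL$. The projection $\pi$ is homogeneous of degree $1$ and $\x^\perp=O(r^{-1})$, so $D\pi(X)=\pi+O(r^{-1})$. In other words, $\theta$ carries the position field of $\cC$ to $X+O(r^{-1})$. Therefore $|\tau\partial_\tau\hat\kappa_\tau|\leq|X\hat\kappa|+C|\nabla\hat\kappa|$, and $J(\infty)<\infty$ implies
$$
\int^\infty\tau^2\|\partial_\tau\hat\kappa_\tau\|^2_{L^2(\cL)}\,d\tau<\infty .
$$
By the Cauchy--Schwarz inequality, $\hat\kappa_\tau$ has a limit $\kappa_\infty$ in $L^2(\cL)$, which is linear in $\kappa$, and
\begin{equation}\label{RateEqn}
\|\hat\kappa_\tau-\kappa_\infty\|^2_{L^2(\cL)}\leq C\tau^{-1}.
\end{equation}

\emph{Step 2: injectivity.} Suppose that $\kappa_\infty=0$. Then $r^{\frac12-n}\hat\kappa^2$ is integrable near infinity, by \eqref{RateEqn}. Let $\lambda\geq1$. After enlarging $R_0$, independently of $\lambda$, Lemma \ref{RellichLem} shows that $\cF_\lambda$ is non-decreasing on $[R_0,\infty)$. On the other hand, $|w|\leq|\hat\kappa|$ and $|Xw|\leq|X\hat\kappa|+2\lambda r^{-1/2}|\hat\kappa|$, so
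$$
\int_{R_0}^\infty\max\{\cF_\lambda(R),0\}\,\frac{dR}{R}\leq C(\lambda)\int_{\Sigma\cap\{r>R_0\}}\big(r^{-1-n}(X\hat\kappa)^2+r^{\frac12-n}\hat\kappa^2\big)<\infty .
$$
Hence $\cF_\lambda(R)\leq0$ for all $R\geq R_0$. As $\omega$ is constant on $S_R$, \eqref{FluxEqn} gives
$$
\lambda R^{-5/2}\int_{S_R}\hat\kappa^2|X|^3\leq\int_{S_R}|\nabla_{S_R}\hat\kappa|^2|X| .
$$
Letting $\lambda\to\infty$, we find that $\kappa=0$ on $\{r\geq R_0\}$. No component of $\Sigma$ is compact, since $(\Delta+\frac12X)r^2>0$. So $\kappa\equiv0$ by Aronszajn's theorem.

\emph{Step 3: proof of \eqref{GreenEqn}.} The function $L(\chi_Ru)$ is supported in $\{R\leq r\leq2R\}$, where it equals $\frac12uX\chi_R+O(R^{-1})$. By the symmetry of $L$,
$$
0=\int_\Sigma\kappa L(\chi_Ru)\,e^{r^2/4}=\frac12\int_\Sigma r^{-n-1}\hat\kappa\,u\,X\chi_R+O(R^{-2}).
$$
Rescale by $R$ and let $R\to\infty$. The right side tends to $\frac12\int_1^2\chi'(s)\,ds\int_\cL\kappa_\infty\tr[u]$, and $\int_1^2\chi'=-1$.
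\end{proof}

\section{The manifold of self-expanders}\label{StructureSec}
In this section $\beta\in\{\alpha/2,\alpha\}$ and $\cB^\beta=C^{k,\beta}(\cL;\R^{n+1})$. The smaller exponent serves to make the charts large enough for countably many of them to suffice.

\subsection{The equation for graphs}
Fix a large $R_1$. Given $\varphi\in\cB^\beta$, extend it homogeneously with degree $1$ to $\cC$, and define $E\varphi=(1-\chi_{R_1})\,\varphi\circ\pi$ on $\Sigma$. Then $\tr[E\varphi]=\varphi$. Using a cutoff to join $\n$ to $\pm\mathbf{w}\circ\pi$ on each end, we also obtain $\vv\in C^{k,\alpha}_0(\Sigma;\R^{n+1})$ with $\inf\vv\cdot\n>0$. If a map $G$ is homogeneous of degree $d$ near $\cC$, then on the ends of $\Sigma$
$$
XG-d\,G=-DG(\x^\perp)=-2DG(\mathbf{H}_\Sigma).
$$
It follows that $E\colon\cB^\beta\to C^{k,\beta}_1$ and $\sL E\colon\cB^\beta\to C^{k-2,\beta}_{-1}$ are bounded, and that $(\sL+\frac12)\vv\in C^{k-2,\alpha}_{-2}$.

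We consider the maps
$$
\h=\h(\varphi,u)=\x+E\varphi+u\vv,\qquad\varphi\in\cB^\beta,\quad u\in C^{k-1,\alpha}_1(\Sigma),
$$
subject to
\begin{equation}\label{SmallEqn}
\|\h-\x\|^{(1)}_{k-1,\alpha}<\epsilon_0 .
\end{equation}
Let $g_\h$ be the metric induced by $\h$, and put
$$
\sL_\h=\sL+(g_\h^{ij}-g^{ij})\nabla^2_{ij}.
$$
The last term has norm at most $C\epsilon_0$ as an operator from $\cD^\beta$ to $\cY^\beta$. So we may fix $\epsilon_0$ such that $\h$ satisfies \eqref{BiLipEqn}, $\vv$ is uniformly transverse to $\h$, and, by Theorem \ref{LinearThm}, $\sL_\h\colon\cD^\beta\to\cY^\beta$ is an isomorphism for both values of $\beta$.

Let $\mathbf{m}_\h$ be the vector normal to $\h$ with $\mathbf{m}_\h\cdot\vv=1$. Suppose that $u$ is locally $C^2$. The normal part of $g_\h^{ij}\nabla^2_{ij}\h$ is the mean curvature vector of $\h$, while $X\h$ is tangent to $\h$. Thus the image of $\h$ is a self-expander if and only if
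\begin{equation}\label{QEqn}
Q(\varphi,u):=\mathbf{m}_\h\cdot\sL_\h\h=\sL_\h u+S(\varphi,u)
\end{equation}
vanishes, where
$$
S(\varphi,u)=\mathbf{m}_\h\cdot\Big(\sL_\h(\x+E\varphi)+2g_\h^{ij}\nabla_iu\nabla_j\vv+u\big(\sL_\h+\tfrac12\big)\vv\Big).
$$
The entries of $g_\h^{-1}$ and $\mathbf{m}_\h$ are rational functions of $\nabla\h$, $\n$ and $\vv$ whose denominators stay away from $0$. Multiplication and inversion in a Banach algebra are smooth. Consequently,
\begin{equation}\label{SmoothEqn}
(\varphi,u)\mapsto\big(g_\h^{-1},S(\varphi,u)\big)\ \mbox{ is smooth from }\ \cB^\beta\times C^{k-1,\alpha}_1\ \mbox{ to }\ C^{k-2,\alpha}_0\times\cY^\beta
\end{equation}
on the set \eqref{SmallEqn}. In particular, $Q$ is smooth from the corresponding open subset of $\cB^\beta\times\cD^\beta$ to $\cY^\beta$.

Let us differentiate $Q$ at $0$ in the direction $(\varphi,u)$, writing $\VV=E\varphi+u\vv$. The variation of $\mathbf{m}_\h$ does not contribute, because $\sL\x=0$. In an orthonormal frame $e_i$, the variation of $g_\h^{ij}$ is $-e_i\cdot\nabla_j\VV-e_j\cdot\nabla_i\VV$, and $\n\cdot\nabla^2_{ij}\x=-e_j\cdot\nabla_i\n$. Hence
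\begin{equation}\label{LinearizeEqn}
(\n\cdot\vv)\,DQ(0)(\varphi,u)=\n\cdot\sL\VV+2\nabla_i\n\cdot\nabla_i\VV=L(\n\cdot\VV).
\end{equation}
The last step uses $(\Delta+\frac12X+|A|^2)\n=0$, which follows from $\Delta\n=\nabla\Div\n-|A|^2\n$ and $\Div\n=-\frac12\x\cdot\n$.

\subsection{Smooth dependence}
For $\eta\in C^\infty_c(\R^{n+1})$ and $\g\in\ACH(\Sigma)$ let
$$
I_\eta[\g]=\int_{\g(\Sigma)}\eta .
$$
This depends only on $[\g]$. Near any given $\g$ it is the integral, over a fixed compact subset of $\Sigma$, of a smooth function of $\g$ and $\nabla\g$. So $I_\eta$ is smooth, even for the $C^1_1$ norm. If $\eta$ vanishes on $\Sigma$, then $I_\eta[\x]=0$ and
$$
DI_\eta(\x)\VV=\int_\Sigma(\n\cdot\VV)\,\partial_\n\eta .
$$

\begin{thm}\label{LocalThm}
There are a splitting $\cB^\alpha=\cZ\oplus\cK'$ into closed subspaces with $\dim\cK'=\dim\cK$, a convex open neighborhood $\cU$ of $0$ in $\cB^\alpha$, and smooth maps
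$$
\Phi\colon\ACH(\Sigma)\to\cB^\alpha,\qquad F\colon\cU\to\ACH(\Sigma)
$$
with the following properties.
\begin{enumerate}
\item\label{InverseItem} $\Phi$ is constant on equivalence classes, each $F(a)$ is stationary, $F(0)=\x$ and $\Phi\circ F=\mathrm{id}$.
\item\label{FormItem} For $z+\xi\in\cU$ we have $\tr[F(z+\xi)-\x]=z+\psi(z,\xi)\in\cU$, where $\psi$ takes values in $\cK'$ and $D\psi(0)=0$.
\item\label{KernelItem} The map $\xi\mapsto\n\cdot DF(0)\xi$ is an isomorphism from $\cK'$ to $\cK$.
\item\label{OpenItem} If $\g_j\in\ACH(\Sigma)$ are stationary and $\g_j\wto F(a)$ for some $a\in\cU$, then $\Phi[\g_j]\in\cU$ and $\g_j\sim F(\Phi[\g_j])$ for large $j$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the coordinates.} Let $m=\dim\cK$. The normal $\n$ extends continuously to $\bar\Sigma$. Consider the bounded linear map
$$
\cB^\beta\to\cK^*,\qquad\varphi\mapsto\Big(\kappa\mapsto\int_\cL\kappa_\infty\,\varphi\cdot\n\Big),
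$$
and let $\cZ^\beta$ be its kernel. The map is onto, because $\kappa\mapsto\kappa_\infty$ is injective and $\cB^\alpha$ is dense in $L^2$. Choose $\varphi_1,\dots,\varphi_m\in\cB^\alpha$ that map to a basis, and let $\cK'$ be their span. Then $\cB^\beta=\cZ^\beta\oplus\cK'$. Let $P$ be the projection onto the first factor, and set $\cZ=\cZ^\alpha$.

Every function in $C^\infty_c(\Sigma)$ equals $\partial_\n\eta$ for some $\eta\in C_c^\infty(\R^{n+1})$ that vanishes on $\Sigma$. So there are such functions $\eta_1,\dots,\eta_m$ for which the functionals $\kappa\mapsto\int_\Sigma\kappa\,\partial_\n\eta_i$ form a basis of $\cK^*$. Define
$$
\Phi[\g]=P\,\tr[\g-\x]+\sum_{i=1}^mI_{\eta_i}[\g]\,\varphi_i ,\qquad
\Psi(\varphi,u)=\big(\Phi[\h(\varphi,u)],\,Q(\varphi,u)\big).
$$
For both values of $\beta$, the map $\Psi$ is smooth from the set \eqref{SmallEqn} in $\cB^\beta\times\cD^\beta$ to $\cB^\beta\times\cY^\beta$, and $\Psi(0)=0$.

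\emph{Step 2: the differential.} By \eqref{QEqn} and \eqref{SmoothEqn}, at any point $D\Psi$ differs by a finite rank operator from
$$
(\dot\varphi,\dot u)\mapsto\big(\dot\varphi,\ \sL_\h\dot u+T_1\dot\varphi+T_2\dot u\big),
$$
where $T_1\colon\cB^\beta\to\cY^\beta$ and $T_2\colon C^{k-1,\alpha}_1\to\cY^\beta$ are bounded. By Theorem \ref{LinearThm}, $T_2$ is compact on $\cD^\beta$. Thus $D\Psi$ is a compact perturbation of an isomorphism, and so it is Fredholm of index $0$ at every point.

Suppose that $DQ(0)(\varphi,u)=0$, and let $\VV=E\varphi+u\vv$. By \eqref{LinearizeEqn}, $\n\cdot\VV\in C^1_1$ is a Jacobi function, and its trace is $\varphi\cdot\n$. Proposition \ref{TraceProp} therefore gives
\begin{equation}\label{TangentEqn}
\varphi\in\cZ^\beta,\qquad D\Phi(\x)\VV=\varphi+\sum_{i=1}^m\Big(\int_\Sigma(\n\cdot\VV)\,\partial_\n\eta_i\Big)\varphi_i .
\end{equation}
If $D\Phi(\x)\VV=0$ as well, then $\varphi=0$, so $\n\cdot\VV\in\cK$. The $m$ integrals also vanish, so $\n\cdot\VV=0$ and $u=0$. Hence $D\Psi(0)$ is injective. Having index $0$, it is an isomorphism.

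\emph{Step 3: inversion.} By the inverse function theorem, $\Psi$ is a diffeomorphism from an open neighborhood $\mathcal{N}$ of $0$ in $\cB^{\alpha/2}\times\cD^{\alpha/2}$ onto an open neighborhood $\mathcal{V}$ of $0$ in $\cB^{\alpha/2}\times\cY^{\alpha/2}$. We claim that it restricts to a diffeomorphism
\begin{equation}\label{RestrictEqn}
\mathcal{N}\cap(\cB^\alpha\times\cD^\alpha)\to\mathcal{V}\cap(\cB^\alpha\times\cY^\alpha)
\end{equation}
for the stronger norms. The restriction is injective. Its differential is everywhere injective and of index $0$, hence invertible. To see that it is onto, let $(\varphi,u)\in\mathcal{N}$ and suppose that $\Psi(\varphi,u)\in\cB^\alpha\times\cY^\alpha$. Then $\varphi\in\cB^\alpha$, since $\varphi-\Phi[\h]\in\cK'$. By \eqref{QEqn} and \eqref{SmoothEqn}, $\sL_\h u\in\cY^\alpha$. As $\sL_\h$ is an isomorphism for both exponents, $u\in\cD^\alpha$. This proves the claim.

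For $a=z+\xi$ near $0$ in $\cB^{\alpha/2}$, write $\Psi^{-1}(a,0)=(\varphi(a),u(a))$. By the definition of $\Phi$, $\varphi(a)=z+\psi(z,\xi)$ with $\psi\in\cK'$. We have $\psi(0)=0$, and $D\psi(0)=0$ because $D\varphi(0)$ takes values in $\cZ^{\alpha/2}$ by \eqref{TangentEqn}. So, for small $\epsilon$, the map $a\mapsto\varphi(a)$ is defined on
$$
\cU'=\{z+\xi\colon\|z\|_{k,\alpha/2}<\epsilon,\ \|\xi\|_{k,\alpha/2}<\epsilon\}
$$
and sends this set into itself. Let
$$
\cU=\cU'\cap\cB^\alpha,\qquad F(a)=\h(\varphi(a),u(a)).
$$
By \eqref{RestrictEqn}, $F$ is a smooth map into $\ACH(\Sigma)$, and Items \eqref{InverseItem} and \eqref{FormItem} hold. If $\xi\in\cK'$, then $\VV=DF(0)\xi$ has trace zero, so $\n\cdot\VV\in\cK$. Since $\xi=D\Phi(\x)\VV$, formula \eqref{TangentEqn} recovers $\xi$ from $\n\cdot\VV$. Item \eqref{KernelItem} follows by counting dimensions.

\emph{Step 4: nearby solutions.} Let $\g_j\wto F(a)=\h(\varphi,u)$ be stationary, and put $\varphi^j=\tr[\g_j-\x]$. Apply Lemma \ref{GraphLem} with $\h_j=\h(\varphi^j,u)$. For large $j$ it gives $\g_j\sim\h(\varphi^j,u^j)$, where $u^j\wto u$ and $\tr[u^j]=0$. In particular, $(\varphi^j,u^j)\to(\varphi,u)$ in $\cB^{\alpha/2}\times C^{k,\alpha/2}_1$. For each of these pairs and for the limit, the equation $Q=0$ reads
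$$
\sL u=(g^{il}-g_\h^{il})\nabla^2_{il}u-S(\varphi,u).
$$
By \eqref{SmoothEqn}, the right side is continuous from $\cB^{\alpha/2}\times C^{k,\alpha/2}_1$ to $\cY^{\alpha/2}$. Thus $u^j\in\cD^{\alpha/2}$ and $u^j\to u$ in that space. For large $j$ we conclude that $(\varphi^j,u^j)\in\mathcal{N}$ and that
$$
\Psi(\varphi^j,u^j)=(\Phi[\g_j],0),\qquad\Phi[\g_j]\in\cU'\cap\cB^\alpha=\cU .
$$
Hence $\h(\varphi^j,u^j)=F(\Phi[\g_j])$, which proves Item \eqref{OpenItem}.
\end{proof}

\subsection{The global structure}\label{GlobalSubsec}
\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $\mathcal{E}$ be the set of stationary elements of $\ACH(\Gamma)$. Given $\f\in\mathcal{E}$, apply Theorem \ref{LocalThm} to $\Sigma=\f(\Gamma)$. By Lemma \ref{EmbeddingLem}, composition with $\f$ is a linear isomorphism from $\mathcal{X}(\Sigma)$ to $\mathcal{X}(\Gamma)$. It preserves embeddings, $\sim$ and $\wto$, and it induces an isomorphism from $\cB^\alpha$ to $\cB=C^{k,\alpha}(\cL(\Gamma);\R^{n+1})$ on traces. After these identifications we have smooth maps
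$$
\Phi_\f\colon\ACH(\Gamma)\to\cB,\qquad F_\f\colon\cU_\f\to\ACH(\Gamma),
$$
with $\cU_\f\subset\cB$ open and $F_\f(0)=\f$. Let $\cO_\f=\{[F_\f(a)]\colon a\in\cU_\f\}$. Reparametrizing a whole sequence by one diffeomorphism preserves $\wto$. So Item \eqref{OpenItem} of Theorem \ref{LocalThm} shows that
\begin{equation}\label{OpenEqn}
\mbox{if $\g_j\wto\g$ in $\mathcal{E}$ and $[\g]\in\cO_\f$, then $[\g_j]\in\cO_\f$ for large $j$.}
\end{equation}
In particular, $\cO_\f$ is open in the quotient topology. The map $\Phi_\f$ descends to a homeomorphism from $\cO_\f$ onto $\cU_\f$, with inverse $a\mapsto[F_\f(a)]$. The transition maps $\Phi_{\f'}\circ F_\f$ are smooth, so these charts form a smooth atlas. The topology is Hausdorff, because the continuous maps $\Pi$ and $I_\eta$ together determine the trace and the image of an embedding, and hence separate points.

For $j\in\mathbb{N}$, give $\mathcal{E}_j=\{\g\in\mathcal{E}\colon\|\g\|^{(1)}_{k,\alpha}\leq j\}$ the $C^0_1$ metric. It is separable, since $\g\mapsto\g/\rho$ embeds it in the separable space $C^0(\bar\Gamma;\R^{n+1})$. By \eqref{OpenEqn}, the preimages of the sets $\cO_\f$ form an open cover of $\mathcal{E}_j$, which then has a countable subcover. Taking the union over $j$ proves Item (1).

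In the chart $\Phi_\f$, the map $\Pi-\Pi([\f])$ is
$$
(z,\xi)\mapsto(z,\psi(z,\xi)),
$$
which is smooth and sends $\cU_\f$ into itself. Its differential at any point differs from the identity by an operator of finite rank. This proves Item (2). At $0$ the differential is $(z,\xi)\mapsto(z,0)$, so its kernel is $\cK'$. This proves Item (3). Finally, every point of $\ACE(\Gamma)$ is the center of a chart, and Item (4) follows from Item \eqref{KernelItem} of Theorem \ref{LocalThm}.
\end{proof}

\end{document}
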